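\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\begin{document}
\title{Hypergeometric solutions in all partial waves for $N$-dimensional
Schr\"odinger equations with position-dependent mass: a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all spherically symmetric masses and potentials for which the
$N$-dimensional Schr\"odinger equation is solved, in every partial wave, by a
function of hypergeometric type and its derivative. The argument of this
function is taken to be independent of the energy and the angular momentum, and
the coefficients to be polynomials of bounded degree. Apart from the degenerate
mass $1/r^2$, there are the systems of Natanzon type and exactly six further
families, whose general solutions are given explicitly for every ordering of the
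kinetic operator. None of the six occurs for a constant mass or in a space of
constant curvature. As an application we obtain smooth models on $\mathbb R^N$
that are not of Natanzon type, together with their complete spectra and
eigenfunctions.
\end{abstract}

\section{Introduction}

G\"on\"ul and Ko\c{c}ak \cite{gk} proposed to carry solutions of one-dimensional
position-dependent mass Schr\"odinger equations (PDMSE) over to $N$ dimensions
by multiplying them with a factor that depends on $N$ and on the angular
momentum $L$. Their construction covers two orderings of the kinetic operator.
Its energy correction is in general a function of $r$, and then it does not give
an eigenvalue. For $N=3$, $L=0$, the BenDaniel--Duke ordering and the mass
$(1+r^2)^{-2}$, for example, their Eq.~(12) gives
$(1+r^2)(2+\omega r^{-1}\arctan r)$. One is left with the question of which
masses and potentials allow an explicit solution for all $L$ at once. We answer
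it here for solutions built from hypergeometric functions.

PDMSE describe carriers in graded semiconductors \cite{roos} and also motion in
conformally flat spaces, and many solvable cases are known. Central models such
as the deformed oscillator of Ballesteros et al.\ \cite{ball}, and the twenty
superintegrable systems classified by Nikitin \cite{nikitin}, reduce to a single
hypergeometric or confluent equation by a change of variable. This is the
mechanism studied by Natanzon \cite{natanzon}. Exceptional orthogonal
polynomials \cite{gkm,quesne08} lead beyond it, and Quesne has used them to
extend radial problems with curvature or variable mass
\cite{quesne16,quesne25}. The added rational term, however, depends on $L$ (see
Section 3.2 of \cite{quesne25}), so that the partial waves do not belong to one
central potential. In one dimension, Ishkhanyan and co-workers found several
potentials with a free coupling constant that are solved by two-term
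combinations of hypergeometric functions \cite{ish1,ish2}. We are not aware of a
classification of such two-parameter problems.

Section 2 derives the classification, which is stated at its end as Theorem 1.
Section 3 solves the spectral problem for a class of models on $\mathbb R^N$.
Section 4 treats the constant-mass case, the scope of the hypotheses and the
relation to earlier results, and Section 5 concludes.

\section{Theoretical Consideration}

Let $N\ge2$ and $\hbar=2m_0=1$, and let the mass $M(r)>0$ and the potential
$V_0(r)$ be analytic on an interval. With $\alpha+\beta+\gamma=-1$, the von Roos
Hamiltonian \cite{roos} is
\begin{equation}\label{H}
H=-\tfrac12\left(M^\alpha\nabla\cdot M^\beta\nabla M^\gamma
+M^\gamma\nabla\cdot M^\beta\nabla M^\alpha\right)+V_0
=-M^{-1/2}\nabla^2M^{-1/2}+V,
\end{equation}
where
\begin{equation}\label{V}
V=V_0-\frac{\alpha+\gamma+1}{2}\,\frac{\nabla^2M}{M^2}
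+\left(\alpha\gamma+\alpha+\gamma+\frac34\right)\frac{|\nabla M|^2}{M^3}.
\end{equation}
It is therefore enough to classify the pairs $(M,V)$. Eq.~(\ref{V}) then gives
$V_0$ for any ordering and any $N$.

Put $t=\ln r$ and $\psi=M^{1/2}r^{1-N/2}u(t)Y_L$, with $Y_L$ a spherical
harmonic. Then $H\psi=E\psi$ becomes
\begin{equation}\label{u}
u_{tt}=\left[\nu^2+X(V-E)\right]u,\qquad X=r^2M,\qquad \nu=L+\tfrac N2-1 .
\end{equation}
We assume throughout that $X$ is not constant. In a new analytic variable
$y(t)$, which may be complex, $w=y_t^{1/2}u$ satisfies
\begin{equation}\label{w}
w''=Iw,\qquad I=Q+\nu^2A-EB .
\end{equation}
Here primes denote $d/dy$, $A=t'^2$, $B=XA$ and $Q=VB-\frac12\{t,y\}$, where
$\{t,y\}=t'''/t'-\frac32(t''/t')^2$. Conversely, $Q$, $A$ and $B$ determine the
system through
\begin{equation}\label{back}
\ln r=\int\!\sqrt A\,dy,\qquad M=\frac{B}{r^2A},\qquad
V=\frac{Q+\frac12\{t,y\}}{B}.
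\end{equation}

The normal forms of the Gauss, Kummer, Bessel, Hermite and Airy equations are
all of the type
\begin{equation}\label{F}
F''=JF,\qquad J=\frac{p(y)}{T(y)^2},\qquad \deg p\le2,\quad \deg T\le3,
\end{equation}
and every equation (\ref{F}) reduces to one of them or is elementary. We regard
$T$ as having a root of multiplicity $3-\deg T$ at infinity. Under a M\"obius
change of $y$, the coefficients $I$ and $J$ transform as quadratic
differentials, and $p$ and $T$ as quadratic and cubic forms. The point $\infty$
can thus be treated like any other.

\medskip\noindent\textbf{Definition.}
The pair $(M,V)$ is \emph{solvable} if there are a variable $y$, a polynomial
$T$, an integer $d$, and a set $\Sigma$ of pairs $(E,\nu^2)$ contained in no
algebraic curve, with the following property. For each pair in $\Sigma$ the
general solution of (\ref{w}) is
\begin{equation}\label{ansatz}
w=g\,(aF+bF'),
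\end{equation}
where $F$ is the general solution of (\ref{F}), $a$ and $b$ are polynomials of
degree at most $d$, and $g$ is some function. The dependence of $p,a,b,g$ on $E$
and $\nu$ is arbitrary. The pair is of \emph{Natanzon type} if, in some
variable, (\ref{w}) itself has the form (\ref{F}) with a fixed $T$ for all $E$
and $\nu$.
\medskip

The condition on $\Sigma$ means that a polynomial in $(E,\nu^2)$ which vanishes
on $\Sigma$ is zero. It holds if $\Sigma$ contains infinitely many energies for
each of infinitely many $L$. Chains of rational Darboux transformations of
bounded length and degree lead to solutions of the form (\ref{ansatz}), because
higher derivatives of $F$ can be eliminated with (\ref{F}).

For any functions $a,b$, the map $F\mapsto aF+bF'$ multiplies Wronskians by
\begin{equation}\label{D}
D=a^2+ab'-a'b-b^2J .
\end{equation}
If $D$ is a nonzero constant, the image solves an equation without a first
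derivative. For $b\ne0$, comparing the coefficients of $F'$ shows that this
equation is
\begin{equation}\label{Delta}
w''=(J+\Delta)w,\qquad \Delta=\frac{2a'+b''}{b}.
\end{equation}

\medskip\noindent\emph{Singular points.}
Let $(M,V)$ be solvable. The Wronskian of (\ref{w}) is constant, so
$g\propto D^{-1/2}$. Applying (\ref{Delta}) to $(ga,gb)$ shows that $I$ is
rational on $\Sigma$; if $b=0$, simply $I=J$. Since $\Sigma$ contains three
non-collinear points, $Q$, $A$ and $B$ are rational.

A pole of $I$ of order $j>2$ at $y_0$ produces a solution that grows like
$\exp(C|y-y_0|^{1-j/2})$ along some ray \cite{olver}. Near a root of $T$ of
multiplicity $m\ge2$, the functions (\ref{ansatz}) grow at most like
$\exp(C|y-y_0|^{1-m})$. Near any other point they grow at most like a power.
Hence the poles of $I$ have order at most $2m$ at the roots of $T$ and at most
$2$ elsewhere. This holds first on $\Sigma$ and then identically in $E,\nu^2$.

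Now take a point that is not a root of $T$, say $y=0$. There every solution is
$D^{-1/2}$ times a holomorphic function. The exponents are therefore
$(1\pm k)/2$ with an integer $k\ge1$, and no logarithm occurs. Since $T^2D$ is a
polynomial of degree at most $2d+6$, we have $k\le2d+7$. So in the expansion
\begin{equation}\label{laurent}
I=\frac{k^2-1}{4y^2}+\sum_{j\ge1}c_jy^{j-2}
\end{equation}
the leading coefficient, an affine function of $(E,\nu^2)$, takes finitely many
values on $\Sigma$. It follows that $k$ is constant.

The series $w=y^{(1-k)/2}\sum w_ny^n$ obeys
$n(n-k)w_n=\sum_{j=1}^nc_jw_{n-j}$. The absence of a logarithm is therefore the
condition
\begin{equation}\label{Omega}
\Omega\equiv\sum_{l\ge1}\ \sum_{j_1+\dots+j_l=k}
\frac{c_{j_1}\cdots c_{j_l}}{\prod_{i<l}n_i(n_i-k)}=0,
\qquad n_i=j_1+\dots+j_i,
\end{equation}
where all $j_i\ge1$. Being a polynomial in $(E,\nu^2)$, $\Omega$ vanishes
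identically. The key observation is that all denominators with a given $l$ have
the same sign.

Since $X$ is not constant, $A$ and $B$ span a two-dimensional space. Choose a
basis $A_1,A_2$ whose orders at $y=0$ are $e_1-2$ and $e_2-2$, with
$1\le e_1<e_2$, and write $I=Q+\lambda A_1+\mu A_2$. Suppose that
$k=i_1e_1+i_2e_2$ with integers $i_1,i_2\ge0$. Only the terms of (\ref{Omega})
with $i_1$ parts $e_1$ and $i_2$ parts $e_2$ contribute to the coefficient of
$\lambda^{i_1}\mu^{i_2}$, and they cannot cancel. This contradicts
$\Omega\equiv0$. Thus
\begin{equation}\label{gap}
k\notin\{i_1e_1+i_2e_2:\ i_1,i_2\ge0\}.
\end{equation}

In particular $e_1\ne1$, so $A$ and $B$ are regular away from the roots of $T$.
Consequently $P_A=T^2A$ and $P_B=T^2B$ are polynomials of degree at most two. We
denote their span by $\mathcal P$. The only possibilities left at $y=0$ are
\begin{equation}\label{cases}
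(e_1,e_2)=(2,3):\ k=1;\qquad (2,4):\ k\text{ odd};\qquad (3,4):\ k\in\{1,2,5\}.
\end{equation}
For $k=1$, (\ref{Omega}) says $c_1=0$ and the point is regular. We call a point
with $k\ge2$ an \emph{extra singularity}. If there is none, $R=T^2I$ is a
quadratic polynomial and the system is of Natanzon type. Otherwise we place an
extra singularity at $y=0$ and normalize
\[
T=1+\tau_1y+\tau_2y^2+\tau_3y^3 .
\]

\medskip\noindent\emph{The case $(2,4)$.}
Here $\mathcal P$ contains $y^2$ and a second square $(1+\kappa y)^2$. A
M\"obius map fixing $0$ gives $\mathcal P=\langle1,y^2\rangle$. By
(\ref{cases}), only $\infty$ can be a further extra singularity. Hence
$R=\sum_{j=-2}^4R_jy^j$, where $R_0$ and $R_2$ range over all values as $E$ and
$\nu^2$ vary. If $\infty$ is not an extra singularity, then $R_3=R_4=0$. Write
$k=2m+1$ and $q=m(m+1)$.

With $x=\int_0^ydy/T$ and $v=T^{-1/2}w$, the equation becomes $v_{xx}=(R+S)v$,
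where
\begin{equation}\label{S}
S=\tfrac14T'^2-\tfrac12TT''
=\tfrac14\tau_1^2-\tau_2-3\tau_3y-\tfrac32\tau_1\tau_3y^2-\tau_2\tau_3y^3
-\tfrac34\tau_3^2y^4 .
\end{equation}
The coefficients of $x^{-1},x,\dots,x^{2m-1}$ in $R+S$ must vanish. This is the
criterion of Duistermaat and Gr\"unbaum \cite{dg}. It also follows from
(\ref{Omega}) in the variable $x$: if $j\le k$ is the least odd index with
$c_j\ne0$, the coefficient of $R_0^{(k-j)/2}$ in $\Omega$ is a nonzero multiple
of $c_j$.

From $y_x=T$ one finds
$1/y=1/x-\frac12\tau_1+\frac1{12}(\tau_1^2-4\tau_2)x-\frac14\tau_3x^2+O(x^3)$.
Differentiating this in $x$ gives
\[
y^{-2}+\tau_1y^{-1}+\tfrac12\tau_3y=x^{-2}+\text{const}+O(x^2).
\]
Subtract $q$ times this function from $R+S$. The conditions on $x^{-1}$ and $x$
become
\begin{equation}\label{at0}
R_{-2}=q,\qquad R_{-1}=q\tau_1,\qquad R_1=(3+q/2)\,\tau_3 .
\end{equation}
Since $R_2$ is free, the function $y^2$ must satisfy the criterion by itself.
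Now $y^2=x^2+\tau_1x^3+\cdots$, and for $\tau_1=0$ one has
$y^2=x^2+\frac23\tau_2x^4+\frac12\tau_3x^5+\cdots$. Therefore
\begin{equation}\label{high}
m\ge2\ \Rightarrow\ \tau_1=0,\qquad\quad m\ge3\ \Rightarrow\ \tau_1=\tau_3=0 .
\end{equation}

Suppose that $\infty$ is also an extra singularity, with parameter $\tilde q$.
Then $\tau_3\ne0$, and the inversion $y\to1/y$ turns (\ref{at0}) into
\begin{equation}\label{atinf}
R_4=\tilde q\tau_3^2,\qquad R_3=\tilde q\tau_2\tau_3,\qquad
R_1=(3+\tilde q/2)\,\tau_3 .
\end{equation}
The two values of $R_1$ force $\tilde q=q$. By (\ref{high}), either $m=1$, or
$m=2$ with $\tau_1=\tau_2=0$. In the latter case we scale $y$ so that
$\tau_3=1$.

If $\tau_1=\tau_3=0$, then $R=q/y^2+R_0+R_2y^2$. In the variable $z=y^2$ the
coefficient of the equation is $(4zR-3T^2)/(4zT)^2$, which is of Natanzon type.
The remaining possibilities are families 1--4 in the list below.

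\medskip\noindent\emph{The case $(3,4)$.}
Here $\mathcal P=\langle y,y^2\rangle$, and by (\ref{cases}) there is no other
extra singularity. Thus $R=R_{-2}y^{-2}+R_{-1}y^{-1}+R_0+R_1y+R_2y^2$ with $R_1$
and $R_2$ free.

For $k=5$ we use a M\"obius map fixing $0$ to make $\tau_1=0$. Eq.~(\ref{Omega})
reads
\[
\Omega=c_5-\tfrac12c_1c_4-\tfrac13c_2c_3+\tfrac7{48}c_1^2c_3
+(\text{terms in }c_1,c_2\text{ only}).
\]
Since $y^2/T^2=y^2+O(y^4)$, the coefficient of $R_2$ in $\Omega$ gives $c_1=0$.
Since $y/T^2=y-2\tau_2y^3+O(y^4)$, the coefficient of $R_1$ then gives
$c_2=-6\tau_2$. This is family 5.

For $k=2$ we instead send a root of $T$ to infinity, so that $\tau_3=0$. The
condition is $c_2=c_1^2$, with $c=c_1$ arbitrary. This is family 6.

In all cases $R\in R_*+\mathcal P$, with the following data. The column $k$
lists the exponent differences at the extra singularities.
\begin{equation}\label{list}
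\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|l|l}
 & k&\mathcal P&\text{condition on }T&R_*\\ \hline
1&3&\langle1,y^2\rangle&(\tau_1,\tau_3)\ne(0,0)&2y^{-2}+2\tau_1y^{-1}+4\tau_3y\\
2&3,3&\langle1,y^2\rangle&\tau_3\ne0&
 2y^{-2}+2\tau_1y^{-1}+4\tau_3y+2\tau_2\tau_3y^3+2\tau_3^2y^4\\
3&5&\langle1,y^2\rangle&\tau_1=0,\ \tau_3\ne0&6y^{-2}+6\tau_3y\\
4&5,5&\langle1,y^2\rangle&T=1+y^3&6y^{-2}+6y+6y^4\\
5&5&\langle y,y^2\rangle&\tau_1=0&6y^{-2}+6\tau_2\\
6&2&\langle y,y^2\rangle&\tau_3=0&
 \frac34y^{-2}+(c+\frac32\tau_1)y^{-1}+c^2+2c\tau_1+\frac34\tau_1^2+\frac32\tau_2
\end{array}
\end{equation}

\medskip\noindent\emph{Explicit solutions.}
So far the conditions are only necessary. We now solve each family. In families
1--5 we take $w=aF+bF'$ with rational $a,b$, whose denominators can be absorbed
in $g$. In each case the coefficient $D$ of (\ref{D}) turns out to be constant,
so (\ref{Delta}) applies. Moreover $R=p+T^2\Delta$ runs through $R_*+\mathcal P$
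as the constants $\lambda,\mu$ vary, which fixes $\lambda$ and $\mu$ as affine
functions of $E$ and $\nu^2$.

For family 1,
\begin{equation}\label{s1}
\begin{gathered}
p=\lambda+2\tau_3y+\mu y^2,\qquad a=-\lambda-\tau_3y,\qquad b=T/y,\\
\Delta=2/(y^2T),\qquad D=\lambda^2-\tau_2\lambda+\tau_1\tau_3-\mu .
\end{gathered}
\end{equation}

For families 2, 3 and 5 take $a=\kappa-\ell'h$ and $b=\ell h$, with $\kappa$
constant and $\ell$ linear. Then
\[
\Delta=h''/h,\qquad D=\kappa^2+\kappa(\ell h'-\ell'h)-\ell^2h^2J,
\]
and the non-constant terms of $D$ cancel for the following choices.
\begin{equation}\label{s235}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c|l}
 &p&h&\ell&\kappa&D\\ \hline
2&\lambda+\mu y^2&T/y&\tau_3\lambda y-\mu&\lambda\mu&
 \lambda^2\mu^2-\lambda\mu(\tau_2\mu+\tau_1\tau_3\lambda)-\tau_3^2\lambda^3-\mu^3\\
3&\lambda+\mu y^2&T/y^2&y&-\lambda/3&
 \frac19\lambda^2+\frac13\tau_2\lambda-\mu\\
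5&\lambda y+\mu y^2&T/y^2&\lambda-2\mu y&-\lambda^2/2&
 \frac14\lambda^4-\frac12\tau_3\lambda^3-\tau_2\lambda^2\mu-4\mu^3
\end{array}
\end{equation}
Here $\Delta=2(1+\tau_3y^3)/(y^2T)$ in family 2, and $\Delta=6/(y^2T)$ in
families 3 and 5.

For family 4,
\begin{equation}\label{s4}
\begin{gathered}
p=\lambda-6y+\mu y^2,\qquad
b=T\left(3y^{-2}-\mu y^{-1}+\lambda-3y\right),\qquad\Delta=6/y^2,\\
a=\mu y^{-2}-3\lambda y^{-1}+9+\tfrac13\lambda\mu-2\mu y+3y^3 .
\end{gathered}
\end{equation}
The expressions $a^2+ab'-a'b$ and $b^2J$ have the same non-constant part,
\begin{multline*}
9\lambda y^{-4}+9\mu y^4-6(\lambda\mu+9)(y^{-3}+y^3)
+(\lambda\mu^2+6\lambda^2+45\mu)y^{-2}+(\lambda^2\mu+6\mu^2+45\lambda)y^2\\
-(2\lambda^2\mu+12\mu^2+54\lambda)y^{-1}-(2\lambda\mu^2+12\lambda^2+54\mu)y ,
\end{multline*}
and their difference is
$D=\frac19\lambda^2\mu^2+10\lambda\mu-72-\lambda^3-\mu^3$.

For family 6, with constants $\lambda$ and $\zeta$,
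\begin{equation}\label{s6}
w=y^{-1/2}(aF+TF'),\qquad a=\zeta y-c-\tau_1,\qquad
p=a(a+T')-\zeta T-\lambda y .
\end{equation}
Applied to the pair $(y^{-1/2}a,\,y^{-1/2}T)$, Eqs.~(\ref{D}) and (\ref{Delta})
give $D=\lambda$ and
\[
R=a(a+T')-\lambda y+cT/y+\tfrac34T^2/y^2 .
\]
This lies in $R_*+\mathcal P$. Its $y^2$ coefficient is
$\zeta^2+2\tau_2\zeta+\frac34\tau_2^2$, and its $y$ coefficient is adjusted by
$\lambda$, so every element is reached.

In each family $D\neq0$ outside an algebraic curve in the $(E,\nu^2)$ plane.
All six families are therefore solvable.

\medskip\noindent\emph{Independence of the families.}
It remains to exclude a reduction by some other change of variable. The
functions $X$ and $Z=(dX/dt)^2$ do not depend on the choice of $y$, and
\begin{equation}\label{XZ}
X=P_B/P_A,\qquad Z=X'^2T^2/P_A .
\end{equation}
In families 5 and 6, $X$ is a M\"obius function of $y$. In families 1--4 it is a
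M\"obius function of $y^2$, while $Z$ is not even because $T^2$ is not. In both
cases $X$ and $Z$ generate the field $\mathbb C(y)$. Hence, in any other variable
$z$ in which $A$ and $B$ are rational, $y=\varphi(z)$ is a rational function.

Suppose that the system were of Natanzon type in $z$. At each point some element
of $\mathcal P$ vanishes to order at most one, so each root of the cubic is a
pole of $A$ or $B$. In a Natanzon form, therefore, $Q$ is regular wherever $A$
and $B$ are. This fails at $y=0$, so $\varphi$ is not a M\"obius map. Since $X$
has degree at most two in $z$, the family must be 5 or 6, and $X$ has degree
exactly two in $z$. The numerators of $A$ and $B$ in $z$ are then coprime, so
$A$ and $B$ have no common zero. But every point of $\varphi^{-1}(0)$ is a
common zero, a contradiction.

Finally, if a system appeared in two rows of (\ref{list}), the two variables
would generate the same field and differ by a M\"obius map. Such a map preserves
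the values of $k$ and the presence of a common root in $\mathcal P$, and these
distinguish the rows. We have proved our main result.

\begin{theorem}
Let $r^2M$ be non-constant. The pair $(M,V)$ is solvable if and only if it is of
Natanzon type or is given by (\ref{back}) with
\[
A=P_A/T^2,\qquad B=P_B/T^2,\qquad Q=(R_*+P_0)/T^2 ,
\]
where $(T,\mathcal P,R_*)$ is one of the six rows of (\ref{list}), $P_A,P_B$ is
a basis of $\mathcal P$, and $P_0\in\mathcal P$. These seven alternatives are
mutually exclusive. In the six families the general solution is given by
(\ref{s1})--(\ref{s6}) for every $N$, $L$ and $E$ with $D\ne0$.
\end{theorem}

The term $P_0$ adds a constant and a multiple of $1/(r^2M)$ to $V$. Every family
contains real systems with positive mass. It suffices to take real parameters
and a real interval on which $yT\ne0$ and $P_A,P_B>0$.

\section{Application}

Let $T$ have three simple finite roots $y_i$. The exponents of (\ref{F}) at
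$y_i$ are $(1\pm\theta_i)/2$, with $\theta_i^2=1+4p(y_i)/T'(y_i)^2$. For
$\theta_1,\theta_2\ge0$, a solution recessive at both $y_1$ and $y_2$ exists
precisely when
\begin{equation}\label{quant}
\theta_3^2=(2n+1+\theta_1+\theta_2)^2,\qquad n=0,1,2,\dots,
\end{equation}
and it is an elementary factor times a Jacobi polynomial \cite{olver}. In
families 1--5, the functions $a$, $b/T$ and $T\Delta$ are regular at the $y_i$.
So $w$ has the same exponents as $F$, and for $D\ne0$ the map $F\mapsto w$ is a
bijection that preserves recessive solutions. Thus (\ref{quant}) is also the
quantization rule of these families, except possibly where $D=0$.

We carry this out completely for a part of family 1. It is convenient to use
$s=1/y\in(-1,1)$, with primes now denoting $d/ds$. Fix $0<|\epsilon|<1$ and
$\delta<1$, and put
\[
T=(1-s^2)(1-\epsilon s),\qquad K=1-\delta(1-s^2),\qquad
\chi=\frac{1+\epsilon}{1-\epsilon},\qquad \Lambda=(1+\epsilon)\nu .
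\]
The model is
\begin{equation}\label{model}
\begin{gathered}
\ln r=(1+\epsilon)\int\frac{\sqrt K}{T}\,ds,\qquad
M=\frac{1-s^2}{(1+\epsilon)^2Kr^2},\\
V=(1-\epsilon s)\left[\frac{1+5\epsilon s}{4}
+\frac14\left(\frac{TK'}{K}\right)'-\frac{TK'^2}{16K^2}\right].
\end{gathered}
\end{equation}
As $s$ runs over $(-1,1)$, $r$ runs over $(0,\infty)$. Near $s=-1$, $r^2$ is
$1+s$ times a positive analytic function. Hence $M$ and $V$ are smooth on all of
$\mathbb R^N$, with $M>0$ and $V$ bounded. At infinity $M$ decays like
$r^{-4/(1+\epsilon)}$. We take for $H$ the Friedrichs extension.

To compute $I$, use
$\frac12T^2\{t,s\}=S+\frac14T(TK'/K)'-T^2K'^2/(16K^2)$, where
\[
S=\tfrac14T'^2-\tfrac12TT''
=(1-\epsilon s)^2+(1-s^2)\left(\tfrac14\epsilon^2-\epsilon s
+\tfrac34\epsilon^2s^2\right).
\]
With $G=E+\delta\Lambda^2-\frac14(1-\epsilon^2)$, the result is
\begin{equation}\label{Imodel}
I=\frac{p}{T^2}+\frac{2\epsilon s}{T},\qquad
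p=\Lambda^2-(1-\epsilon s)^2-G(1-s^2).
\end{equation}
Eqs.~(\ref{D}) and (\ref{Delta}) show that this is solved by
\begin{equation}\label{wmodel}
w=\left[G+\epsilon s(1-\epsilon s)\right]F+\epsilon TF',\qquad
D=G^2-\epsilon^2\Lambda^2 .
\end{equation}
The only extra singularity is $s=\infty$, where $k=3$. Moreover
$\mathcal P=\langle1,s^2\rangle$, and $\tau_3=1/\epsilon\ne0$ in the variable
$y$. The model thus belongs to family 1 and is not of Natanzon type.

In each partial wave, $H$ corresponds to the form
$\int(u_t^2+\nu^2u^2+XVu^2)\,dt$ in $L^2(X\,dt)$. Since $X$ decays exponentially
as $t\to\pm\infty$ and $V$ is bounded, the form domain is compactly embedded and
the spectrum is discrete. The eigenfunctions are the bounded solutions $u$, that
is, the solutions $w$ recessive at $s=\pm1$.

At $s=-1$, $1$ and $1/\epsilon$ we find, respectively,
\[
\theta_1=\nu,\qquad\theta_2=\chi\nu,\qquad
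\theta_3^2=(\theta_2-\theta_1)^2+1+\frac{4G}{1-\epsilon^2}.
\]
So (\ref{quant}) gives
\[
G=G_n=(1-\epsilon^2)\left[\left(n+\nu+\tfrac12\right)
\left(n+\chi\nu+\tfrac12\right)-\tfrac14\right].
\]
The corresponding solution of (\ref{F}) is $F_0P_n(\xi)$, where
$P_n=P_n^{(\chi\nu,\nu)}$ is the Jacobi polynomial and
\[
\xi=\frac{s-\epsilon}{1-\epsilon s},\qquad
F_0=(1+s)^{(1+\nu)/2}(1-s)^{(1+\chi\nu)/2}(1-\epsilon s)^{-(1+\chi)\nu/2}.
\]
Since $TF_0'/F_0=-s(1-\epsilon s)-\Lambda s$, Eq.~(\ref{wmodel}) yields
\begin{equation}\label{eigen}
u_{nL}=K^{1/4}T^{-1/2}F_0\left[(G_n-\epsilon\Lambda s)P_n(\xi)
+\epsilon(1-\epsilon s)(1-\xi^2)\frac{dP_n}{d\xi}\right].
\end{equation}

For $n=0$ we have $G_0=\Lambda(\Lambda+1)$, and the bracket equals
$\Lambda(1+\Lambda-\epsilon s)$. We drop the factor $\Lambda$; by continuity the
result is a solution also when $\nu=0$. It is bounded and has no node, so it is
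the lowest state. The values $G=\pm\epsilon\Lambda$, at which $D=0$, do not
exceed $G_0$, so no eigenvalue has been missed. This proves the following.

\begin{theorem}
For every $N\ge2$, the spectrum of the model (\ref{model}) consists exactly of
the eigenvalues
\begin{equation}\label{spec}
E_{nL}=(1-\epsilon^2)\left(n+\nu+\tfrac12\right)\left(n+\chi\nu+\tfrac12\right)
-\delta(1+\epsilon)^2\nu^2,\qquad n,L=0,1,2,\dots
\end{equation}
The functions $M^{1/2}r^{1-N/2}u_{nL}Y_L$ form a complete set of eigenfunctions.
\end{theorem}

For $\epsilon=\frac13$ and $\delta=0$ everything is elementary. The integral in
(\ref{model}) gives $s=1-2/\rho$ with $\rho=\sqrt{1+r^2}$. After multiplying $M$
by $\frac49$, and $V$ and $E$ by $\frac94$, we obtain
\begin{equation}\label{example}
\begin{gathered}
M=\frac1{\rho^2(1+\rho)},\qquad V=1-\frac1{4\rho}-\frac5{4\rho^2},\\
E_{nL}=2\left(n+L+\tfrac{N-1}2\right)\left(n+2L+N-\tfrac32\right).
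\end{gathered}
\end{equation}
The lowest state with angular momentum $L$ is
$r^L\rho^{-3/2}(1+\rho)^{-2\nu-1}[1+(2\nu+1)\rho]\,Y_L$.

For $\delta=-\epsilon^2/(1-\epsilon^2)$, Eq.~(\ref{spec}) becomes
\[
E_{nL}=(1-\epsilon^2)\left(n+\frac12+\frac{\nu}{1-\epsilon}\right)^2 .
\]
The levels then depend only on $n+L/(1-\epsilon)$. For rational $\epsilon$ this
is an accidental degeneracy like that of the oscillator and Coulomb problems, in
a central system that is not of Natanzon type.

Finally, omitting the last term of $I$ in (\ref{Imodel}) replaces $V$ by
$V-2\epsilon s(1-\epsilon s)$ and gives a system of Natanzon type. The two
potentials share the same mass, and they have the same spectrum in every partial
wave and every dimension.

\section{Discussion}

The six families require a mass that varies in an essential way.

\begin{theorem}
Suppose that $(dX/dt)^2$ is a polynomial in $X$ of degree at most five. Then
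every solvable potential for this mass is of Natanzon type.
\end{theorem}

Indeed, in families 1--4 the function $Z=(dX/dt)^2$ is not even a rational
function of $X$. In families 5 and 6, consider (\ref{XZ}) at $y=0$. If $P_A$ has
a simple zero there, then $X$ is finite and $Z$ has a pole. If $P_A\propto y^2$,
then $X$ has a simple pole and $Z$ has a pole of order six. Both cases contradict
the hypothesis.

The theorem covers the powers $M=r^\kappa$ with $\kappa\ne-2$, where
$Z=(\kappa+2)^2X^2$, and in particular the constant mass. It also covers
$M=(1+\kappa r^2)^{-2}$, which describes constant curvature and has
$Z=4X^2(1-4\kappa X)$. For these masses, no potential outside the Natanzon class
can be solved for all $L$ in the form (\ref{ansatz}). The $L$-dependence of the
rational extensions of the oscillator and Coulomb potentials is therefore
unavoidable within this form.

Our definition concerns general solutions, whereas exact solvability is often
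asserted only for bound states. This makes no difference in the usual situation.
Let $y$ be real, and suppose that for infinitely many $L$ there are infinitely
many bound states of the form (\ref{ansatz}). Assume that $g'/g$ is rational of
bounded degree and that $F$ is one particular solution with $F'/F$ rational, such
as a weight times a classical polynomial. Then $I=w''/w$ is rational, and so are
$Q$, $A$ and $B$. Using (\ref{F}), write $w''-Iw=g(a_1F+b_1F')$, where $a_1,b_1$
are rational of bounded degree.

If $(a_1,b_1)\ne(0,0)$, then $F'/F=-a_1/b_1$, and $w'/w$ has bounded degree. If
some solution $\tilde F\neq0$ of (\ref{F}) has $a\tilde F+b\tilde F'=0$, then
$w\propto gb/\tilde F$, and again $w'/w$ has bounded degree. In either case the
number of nodes of $w$ is bounded. For all states with more nodes than this
bound, (\ref{ansatz}) therefore gives the general solution, and Theorem 1
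applies.

The proof uses only that (\ref{u}) is linear in two parameters. Theorem 1 thus
also classifies the one-dimensional constant-mass potentials $V_1+\eta V_2$, with
$V_2$ not constant, that are solvable in the form (\ref{ansatz}) for all energies
and all couplings $\eta$. Several members are known in that setting.
Ishkhanyan's inverse square root potential and its generalization belong to
family 6 with $T=1$, and his third hypergeometric potential to family 6 with
$T=1-y^2$ \cite{ish1}. The two potentials with a fixed centrifugal term in
\cite{ish2} are family 5 with $T=1$.

For a fixed $L$ with $\nu>0$, the bracket in (\ref{eigen}) multiplied by
$1+\epsilon\xi$ is an $X_1$-Jacobi polynomial of G\'omez-Ullate, Kamran and
Milson \cite{gkm}. The pole of their weight depends only on the ratio of the two
Jacobi parameters. In our model this ratio is $\chi$ for all $L$, which is why
one potential serves every partial wave. To our knowledge, the completeness of
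the list, families 2--4, family 5 for general $T$, and the $N$-dimensional
realizations are new.

With a single spectral parameter there is only one number $e_1$ in (\ref{gap}),
and infinitely many rational extensions exist; see \cite{combot,gm} for such
problems. This is also why $M\propto r^{-2}$ must be excluded. For that mass $E$
and $\nu^2$ enter (\ref{u}) through a single combination, and every rational
extension in the variable $t$ qualifies.

\section{Concluding Remarks}

Solvability in every partial wave is much more restrictive than solvability for
one value of $L$. Outside the Natanzon class it allows at most two extra
singularities, with exponent difference $2$, $3$ or $5$, and leaves the six
families of Theorem 1. They hold for all $N\ge2$ and all von Roos orderings, and
they include smooth models on the whole space, such as (\ref{example}), whose
spectra are known completely.

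The classification does not cover changes of variable that depend on $E$ or $L$
other than by a M\"obius map, or coefficients $a,b$ whose degrees grow without
bound. It is stated over the complex numbers. We have not listed all real forms,
and we have treated the self-adjoint problem in full only for the models
(\ref{model}). Whether their accidental degeneracies come from differential
integrals of motion is a natural next question.

\end{document}
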